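\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\tens}{\boldsymbol{\mathcal{S}}}
\newcommand{\dual}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\puniq}{p_{\rm uniq}}
\newcommand{\duniq}{\delta_{\rm uniq}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\rr}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of time regularity]{A short proof of time regularity
for power-law fluids with $p\ge 11/5$}
\author{Claude}
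\date{Autonomous unpublished manuscript}

\keywords{power-law fluids, time regularity, critical exponent, uniqueness}
\subjclass[2020]{76A05, 76D03, 35B65}

\begin{abstract}
Bul\'{\i}\v{c}ek, Kaplick\'y and Pra\v{z}\'ak proved that, for $p\ge 11/5$
and a force with some fractional time regularity, every weak solution of the
three-dimensional no-slip problem for a power-law fluid enters the uniqueness
class $L^{2p/(2p-3)}(W^{1,p})$ instantly, and lies in it from the start if the
initial velocity is in $W^{1,p}$. We give a short proof of this theorem under
the same hypotheses. One energy estimate bounds the modulus of continuity in
time at scale $h^3$ by the fourth power of its value at scale $h$, up to a
power of $h$. This scalar inequality replaces both Gehring's lemma and the
bootstrap in Nikolskii spaces, and the critical exponent $p=11/5$ needs no
separate treatment.
\end{abstract}

\maketitle

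\section{Introduction}

Let $\Omega\subset\rr^3$ be a bounded domain. The velocity $\bu$ and the
pressure $\pi$ of an incompressible fluid with shear-dependent viscosity,
driven by a force $\bff$, obey
\begin{equation}\label{system}
\partial_t\bu+(\bu\cdot\nabla)\bu-\diver\tens(\be(\bu))+\nabla\pi=\bff,
\qquad \diver\bu=0
\end{equation}
in $(0,T)\times\Omega$, where $\be(\bu)$ is the symmetric part of $\nabla\bu$.
We prescribe $\bu=\boldsymbol{0}$ on $\partial\Omega$ and $\bu(0)=\bu_0$. The
stress $\tens$ is a continuous function on symmetric $3\times3$ matrices such
that, for some $p>2$ and $c,C>0$,
\begin{align}
\big(\tens(\be_1)-\tens(\be_2)\big):(\be_1-\be_2)
 &\ge c|\be_1-\be_2|^2+c|\be_1-\be_2|^p, \label{monotone}\\
|\tens(\be)|&\le C\big(1+|\be|^{p-1}\big). \label{growth}
\end{align}
(The lower bound $c(1+|\be_1|+|\be_2|)^{p-2}|\be_1-\be_2|^2$, which also
appears in \cite{BKP}, implies \eqref{monotone}.)

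The energy controls $\|\nabla\bu\|_p$ in $L^p(0,T)$, whereas the usual
uniqueness argument needs this function in $L^{2p/(2p-3)}(0,T)$. For $p<5/2$
the second exponent is the larger one. The theorem of \cite{BKP} supplies the
missing integrability for every $p\ge11/5$, and our purpose is to prove that
theorem more simply.

The idea is as follows. Let $Y(h)$ measure, in the energy norms, the distance
between $\bu$ and its time shifts by at most $h$. In the energy estimate for
such a difference, the convective term produces the weight
$\|\nabla\bu(t)\|_p^p$, which is only integrable. We compare this weight with
its average over a \emph{much longer} time $k$. The average is at most $C/k$,
and the error is controlled by $Y(k)$. For $h=k^3$ this gives
\begin{equation}\label{idea}
Y(k^3)\le C\big(k^{3\theta}+Y(k)^4\big),
\end{equation}
where $\theta$ is determined by the force. By continuity of translations, $Y$
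tends to zero at the origin. Since $4>3$, inequality \eqref{idea} turns this
qualitative fact into the rate $Y(h)\le Ch^\theta$, and the theorem follows by
embedding.

Section~\ref{s:bib} compares the argument with earlier ones.
Section~\ref{s:prelim} contains the setting and the statement of the theorem.
Two elementary lemmas are proved in Section~\ref{s:aux}, and
Section~\ref{s:proof} derives \eqref{idea} and concludes.

\section{Bibliographical overview}\label{s:bib}

The model and its first existence and uniqueness results are due to
Ladyzhenskaya \cite{La}; see also \cite{MNRR}. Uniqueness of weak solutions is
classical for $p\ge5/2$. If the stress has a potential, testing by
$\partial_t\bu$ gives time regularity for $p>12/5$; a recent account, for a
dynamic boundary condition, is in \cite{PP}. Bul\'{\i}\v{c}ek, Ettwein,
Kaplick\'y and Pra\v{z}\'ak \cite{BEKP} reached all $p>11/5$ by testing with
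time differences and raising the Nikolskii regularity step by step.
Pra\v{z}\'ak and Zelina \cite{PZ} used such an iteration for a dynamic slip
condition.

The closest work is \cite{BKP}, to which Theorem~\ref{th:main} and
Corollary~\ref{cor:uniq} below are due. Its proof alternates between a
Nikolskii estimate for the convective term and one for the equation without
convection. At $p=11/5$ this scheme cannot start from the energy class. A
reverse H\"older inequality and Gehring's lemma provide a first gain there,
after which a second, modified iteration is run. A separate estimate controls
the solution near the initial time.

From \cite{BEKP,BKP} we keep the use of time differences, the bound
\eqref{half} below, and the final passage from Nikolskii regularity to
integrability. We do not need the reverse H\"older inequality, Gehring's
lemma, the Nikolskii estimate of the convective term, or either iteration. The
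only induction left concerns a real function satisfying \eqref{idea}. The
estimate near the initial time is avoided by continuing $\bu$ to negative
times as a stationary solution.

Two general ideas in our proof are old. Splitting a critical coefficient into
a bounded part and a small part is familiar from the uniqueness theory of the
Navier--Stokes equations, see e.g.\ \cite{SvW}. Lemma~\ref{lm:rec} is a
relative of the fast convergence lemma in De Giorgi's method
\cite[Chapter~I]{DiB}. What is new, as far as we know, is the two-scale
estimate of Lemma~\ref{lm:key} and the proof built on it.

\section{Preliminaries}\label{s:prelim}

\subsection{Function spaces}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and put $p'=p/(p-1)$. Let
\[
V_p=\{\bv\in W^{1,p}_0(\Omega;\rr^3):\ \diver\bv=0\},
\qquad \|\bv\|_{V_p}=\|\nabla\bv\|_p,
\]
and let $G$ be the closure of $V_p$ in $L^2(\Omega;\rr^3)$, so that
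$V_p\hookrightarrow G\hookrightarrow V_p'$. We use the standard chain rule in
this triple \cite[Lemma~7.3]{Rou}: if $\bv\in L^p(0,T;V_p)$ and
$\bv'\in L^{p'}(0,T;V_p')$, then $\bv$ has a representative in $C([0,T];G)$,
and $\|\bv\|_2^2$ is absolutely continuous with derivative
$2\dual{\bv'}{\bv}$.

If $p\ge11/5$, then $2p'\le11/3$ and
$V_p\hookrightarrow W_0^{1,11/5}\hookrightarrow L^{33/4}$. H\"older's
inequality $\|\bv\|_{11/3}\le\|\bv\|_2^{2/5}\|\bv\|_{33/4}^{3/5}$ therefore
gives
\begin{equation}\label{interp}
\|\bv\|_{2p'}^2\le C\|\bv\|_2^{4/5}\|\bv\|_{V_p}^{6/5},\qquad \bv\in V_p.
\end{equation}

For a function $v$ of time with values in a Banach space $X$, let
\[
d_hv(t)=v(t)-v(t-h).
\]
For $0<s<1$ and $1\le r<\infty$, the Nikolskii space $N^{s,r}(0,T;X)$ consists
of those $v\in L^r(0,T;X)$ for which $\|d_hv\|_{L^r(h,T;X)}\le Ch^s$ for all
$h\in(0,T)$. It suffices to check this for small $h$. The spaces shrink as $s$
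grows, and those of order $s\ge1$ are contained in all of the above. The
following embedding is well known \cite{Si}; we include a proof for
completeness.

\begin{lemma}\label{lm:emb}
If $0<s<1/r$ and $1/r-s<1/q\le1/r$, then
$N^{s,r}(0,T;X)\subset L^q(0,T;X)$.
\end{lemma}

\begin{proof}
Cut $(0,T)$ into intervals of length $\ell_n=2^{-n}T$, and let $v_n$ equal the
mean of $v$ on each of them. By Jensen's inequality,
\[
\|v-v_n\|_{L^r}^r\le\frac2{\ell_n}\int_0^{\ell_n}\|d_hv\|_{L^r(h,T;X)}^r\,dh
\le C\ell_n^{sr}.
\]
Since $v_{n+1}-v_n$ is a step function with steps of length $\ell_{n+1}$,
\[
\|v_{n+1}-v_n\|_{L^q}\le\ell_{n+1}^{1/q-1/r}\|v_{n+1}-v_n\|_{L^r}
\le C\ell_n^{s+1/q-1/r}.
\]
The right-hand side is summable, so $v_n\to v$ in $L^q(0,T;X)$.
\end{proof}

\subsection{Weak formulation and classical results}
From now on $p\ge11/5$. Define $N,K_0:V_p\to V_p'$ by
\[
\dual{N(\bv)}{\psi}=\int_\Omega\tens(\be(\bv)):\be(\psi)\,dx,\qquad
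\dual{K_0(\bv)}{\psi}=\int_\Omega(\bv\otimes\bv):\nabla\psi\,dx.
\]
A \emph{weak solution} of \eqref{system} with force
$\bff\in L^{p'}(0,T;V_p')$ is a function
$\bu\in L^\infty(0,T;G)\cap L^p(0,T;V_p)$ whose distributional time derivative
satisfies
\begin{equation}\label{weak}
\bu'+N(\bu)=K_0(\bu)+\bff\qquad\text{in $V_p'$, a.e.\ in $(0,T)$.}
\end{equation}
By \eqref{growth}, \eqref{interp}, the boundedness of $\|\bu\|_2$ and the
inequality $6/5\le p-1$,
\[
\|N(\bu)\|_{V_p'}+\|K_0(\bu)\|_{V_p'}
\le C\big(1+\|\bu\|_{V_p}^{p-1}\big)+\|\bu\|_{2p'}^2
\le C\big(1+\|\bu\|_{V_p}^{p-1}\big).
\]
Hence every weak solution satisfies
\begin{equation}\label{class}
\bu'\in L^{p'}(0,T;V_p'),\qquad \bu\in C([0,T];G).
\end{equation}
We always work with the continuous representative. The next lemma is the usual
energy inequality for a difference of solutions.

\begin{lemma}\label{lm:diff}
Let $\bu_1,\bu_2$ be weak solutions with forces $\bff_1,\bff_2$, and let
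$\bw=\bu_1-\bu_2$. Then, almost everywhere in $(0,T)$,
\begin{equation}\label{diff}
\ddt\|\bw\|_2^2+c\|\nabla\bw\|_2^2+c\|\bw\|_{V_p}^p
\le2\|\bu_1\|_{V_p}\|\bw\|_{2p'}^2+C\|\bff_1-\bff_2\|_{V_p'}^{p'}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{class} we may test the difference of the two equations by $\bw$ and
apply the chain rule. By \eqref{monotone} and Korn's inequality,
$\dual{N(\bu_1)-N(\bu_2)}{\bw}\ge c\|\nabla\bw\|_2^2+c\|\bw\|_{V_p}^p$.
Integration by parts gives
\[
\dual{K_0(\bu_1)-K_0(\bu_2)}{\bw}
=-\int_\Omega\big((\bw\cdot\nabla)\bu_1+(\bu_2\cdot\nabla)\bw\big)\cdot\bw\,dx
\le\|\bu_1\|_{V_p}\|\bw\|_{2p'}^2,
\]
because the term with $\bu_2$ integrates to zero. Young's inequality applied
to $\dual{\bff_1-\bff_2}{\bw}$ completes the proof.
\end{proof}

\subsection{Main result}
Put
\[
\puniq=\frac{2p}{2p-3},\qquad \duniq=(p-1)\Big(\frac5{2p}-1\Big).
\]
The following statements are Theorem~3.1 and Corollary~3.1 of \cite{BKP}.

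\begin{theorem}\label{th:main}
Suppose that $p\ge11/5$, and let $\bu$ be any weak solution with force
$\bff\in L^{p'}(0,T;V_p')$ and initial value $\bu_0\in G$. If $p<5/2$, suppose
also that $\bff\in N^{\delta,p'}(0,T;V_p')$ for some $\delta>\duniq$. Then
\begin{enumerate}
\item $\bu\in L^{\puniq}(t_0,T;V_p)$ for every $t_0\in(0,T)$;
\item $\bu\in L^{\puniq}(0,T;V_p)$ whenever $\bu_0\in V_p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:uniq}
With $p$ and $\bff$ as in Theorem~\ref{th:main}, two weak solutions with force
$\bff$ are equal on $[0,T]$ if they start from the same element of $V_p$, or
if they agree on $[0,\tau]$ for some $\tau>0$.
\end{corollary}

\section{Auxiliary estimates}\label{s:aux}

The essential case of Theorem~\ref{th:main} is
\begin{equation}\label{case}
11/5\le p<5/2,\qquad \bu_0\in V_p,
\end{equation}
and we assume it in this section. Note that $p'\duniq=5/2-p\le3/10$. After
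decreasing $\delta$ if necessary, we can fix $\theta$ with
\begin{equation}\label{theta}
\frac52-p<\theta<\delta p'\le\frac13.
\end{equation}
Constants may depend on the data, on $\theta$ and on $\bu$, but never on the
length of a time shift.

We extend the solution and the force by
\[
\bu(t)=\bu_0,\qquad \bff(t)=N(\bu_0)-K_0(\bu_0)\in V_p'
\qquad\text{for }-1\le t<0.
\]
The extended $\bu$ has no jump at $t=0$, so it is a weak solution on $(-1,T)$
and satisfies \eqref{class} there. Consequently, for $0<h\le1$, the shift
$\bu(\cdot-h)$ is a weak solution on $(0,T)$ with force $\bff(\cdot-h)$, and
$d_h\bu(0)=\boldsymbol{0}$.

\begin{lemma}\label{lm:shift}
For $0<h\le1$,
\begin{align}
\int_0^T\|d_h\bff\|_{V_p'}^{p'}\,dt&\le Ch^\theta,\label{force}\\
\int_0^T\|d_h\bu\|_2^2\,dt&\le Ch.\label{half}
\end{align}
\end{lemma}

\begin{proof}
The times $t>h$ contribute at most $Ch^{\delta p'}\le Ch^\theta$ to
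\eqref{force}. By Lemma~\ref{lm:emb} and \eqref{theta}, the function
$\|\bff\|_{V_p'}^{p'}$ belongs to $L^{1/(1-\theta)}(0,T)$, and it is constant
on $(-1,0)$. So by H\"older's inequality the times $t<h$ also contribute at
most $Ch^\theta$.

Next, $d_h\bu(t)=\int_0^h\bu'(t-s)\,ds$ in $V_p'$. Therefore
\[
\int_0^T\|d_h\bu\|_2^2\,dt
=\int_0^h\!\!\int_0^T\dual{\bu'(t-s)}{d_h\bu(t)}dt\,ds
\le2h\,\|\bu'\|_{L^{p'}(-1,T;V_p')}\|\bu\|_{L^p(-1,T;V_p)}.\qedhere
\]
\end{proof}

The second lemma does not involve the equation.

\begin{lemma}\label{lm:rec}
Let $A,\theta>0$. Suppose that $Y:(0,1]\to[0,\infty)$ satisfies $Y(h)\to0$ as
$h\to0$, and
\[
Y(h^3)\le A\big(h^{3\theta}+Y(h)^4\big)\qquad\text{for }0<h\le1.
\]
Then there is $C$ such that $Y(h)\le Ch^\theta$ for all sufficiently small
$h$.
\end{lemma}

\begin{proof}
With $y=(2A)^{1/3}Y$ and $D=(2A)^{4/3}$, the hypothesis gives
\[
y(h^3)\le\max\{Dh^{3\theta},\,y(h)^4\}.
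\]
Choose $\eta\in(0,1)$ such that $D^3\eta^\theta\le1$ and $y\le1/2$ on
$(0,\eta]$. The intervals $I_n=(\eta^{3^{n+1}},\eta^{3^n}]$, $n\ge0$, cover
$(0,\eta]$. We claim that
\[
y(h)\le\max\{Dh^\theta,\,2^{-4^n}\}\qquad\text{for }h\in I_n.
\]
This holds for $n=0$. It passes from $n$ to $n+1$ because $h\mapsto h^3$ maps
$I_n$ onto $I_{n+1}$, and $(Dh^\theta)^4\le Dh^{3\theta}$ for $h\le\eta$.
Finally, on $I_n$ we have
$2^{-4^n}h^{-\theta}\le2^{-4^n}\eta^{-\theta3^{n+1}}$, which is bounded in $n$
since $4>3$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

In the setting of Section~\ref{s:aux}, define for $0<h\le1$
\[
Y(h)=\sup_{0<s\le h}\Big(\max_{0\le t\le T}\|d_s\bu(t)\|_2^2
+\int_0^T\|d_s\bu\|_{V_p}^p\,dt\Big).
\]
The function $\bu:[-1,T]\to G$ is uniformly continuous, and translations are
continuous in the norm of $L^p(V_p)$. Hence $Y$ is finite and
\begin{equation}\label{small}
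Y(h)\to0\qquad\text{as }h\to0.
\end{equation}
The proof rests on the following comparison of two scales.

\begin{lemma}\label{lm:key}
Assume \eqref{case} and \eqref{theta}. Then, for all $h,k\in(0,1]$,
\begin{equation}\label{key}
Y(h)\le C\Big(h^\theta+\frac{h^{3/4}}k+Y(k)^4\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s\le h$. We apply Lemma~\ref{lm:diff} to $\bu_1=\bu$ and
$\bu_2=\bu(\cdot-s)$, so that $\bw=d_s\bu$. By \eqref{interp} and Young's
inequality with the exponents $5p/6$ and $\rho=5p/(5p-6)$,
\[
2\|\bu\|_{V_p}\|\bw\|_{2p'}^2
\le\frac c2\|\bw\|_{V_p}^p+C\|\bw\|_2^{4\rho/5}\|\bu\|_{V_p}^\rho .
\]
Here $\rho\le p$ because $p\ge11/5$, and $4\rho/5>20/13>3/2$ because $p<5/2$.
As $\|\bw\|_2\le2\max_t\|\bu(t)\|_2$, the last term is at most
$C\|\bw\|_2^{3/2}(1+\|\bu\|_{V_p}^p)$. We integrate \eqref{diff}, using
$\bw(0)=\boldsymbol{0}$ and \eqref{force}, and obtain
\begin{equation}\label{energy}
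\max_{0\le t\le T}\|\bw(t)\|_2^2+\int_0^T\|\bw\|_{V_p}^p\,dt
\le Ch^\theta+C\int_0^T\|\bw\|_2^{3/2}\big(1+\|\bu\|_{V_p}^p\big)\,dt.
\end{equation}

Now we bring in the second scale. Take the $p$-th power of the norm in
$\bu(t)=\bu(t-r)+d_r\bu(t)$ and average over $r\in(0,k)$. Since
$\bu\in L^p(-1,T;V_p)$ and $k\le1$, this yields
\[
1+\|\bu(t)\|_{V_p}^p\le\frac Ck+\frac Ck\int_0^k\|d_r\bu(t)\|_{V_p}^p\,dr
\qquad\text{for a.e.\ }t\in(0,T).
\]
The last integral in \eqref{energy} is thus bounded by
\[
\frac Ck\int_0^T\|\bw\|_2^{3/2}\,dt
+\max_{0\le t\le T}\|\bw(t)\|_2^{3/2}\cdot
\frac Ck\int_0^k\!\!\int_0^T\|d_r\bu\|_{V_p}^p\,dt\,dr.
\]
The first term is at most $Ch^{3/4}/k$, by \eqref{half} and H\"older's
inequality. The second is at most $CY(h)^{3/4}Y(k)$, by the definition of $Y$.
Taking the supremum over $s\le h$ in \eqref{energy}, we find
\[
Y(h)\le Ch^\theta+C\frac{h^{3/4}}k+CY(h)^{3/4}Y(k).
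\]
By Young's inequality the last term is at most $\frac12Y(h)+CY(k)^4$. Since
$Y(h)$ is finite, \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $p\ge5/2$ we have $\puniq\le p$, so both assertions follow from
$\bu\in L^p(0,T;V_p)$. Let $p<5/2$.

We first prove (2). Take $h=k^3$ in \eqref{key}. As $\theta<1/3$, we have
$h^{3/4}/k=k^{5/4}\le k^{3\theta}$, and so
\[
Y(k^3)\le C\big(k^{3\theta}+Y(k)^4\big)\qquad\text{for }0<k\le1.
\]
By \eqref{small} and Lemma~\ref{lm:rec}, $Y(h)\le Ch^\theta$ for small $h$. In
particular $\bu\in N^{\theta/p,p}(0,T;V_p)$. By \eqref{theta},
\[
\frac1p-\frac\theta p<\frac{p-3/2}p=\frac1{\puniq},
\]
and Lemma~\ref{lm:emb} gives $\bu\in L^{\puniq}(0,T;V_p)$.

To prove (1), pick $t_1\in(0,t_0)$ with $\bu(t_1)\in V_p$; almost every $t_1$
will do. The restrictions of $\bu$ and $\bff$ to $(t_1,T)$ satisfy the
hypotheses of (2) on that interval. Hence $\bu\in L^{\puniq}(t_1,T;V_p)$.
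\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniq}]
Call the solutions $\bu_1,\bu_2$ and put $\bw=\bu_1-\bu_2$. In either case,
Theorem~\ref{th:main} provides $t_0\in[0,T)$ such that $\bw=\boldsymbol{0}$ on
$[0,t_0]$ and $\bu_1\in L^{\puniq}(t_0,T;V_p)$. Interpolation between $L^2$
and $L^6$ gives
$\|\bw\|_{2p'}^2\le C\|\bw\|_2^{2-3/p}\|\nabla\bw\|_2^{3/p}$. By Young's
inequality, \eqref{diff} then implies
\[
\ddt\|\bw\|_2^2\le C\|\bu_1\|_{V_p}^{\puniq}\|\bw\|_2^2,
\]
and Gronwall's lemma shows that $\bw=\boldsymbol{0}$ on $[t_0,T]$.
\end{proof}

\begin{remark}
The quadratic term in \eqref{monotone} was needed only for
Corollary~\ref{cor:uniq}. Theorem~\ref{th:main} therefore also holds for
degenerate stresses such as $\tens(\be)=|\be|^{p-2}\be$.
\end{remark}

\begin{remark}
Here, as in \cite{BKP}, the theorem asserts membership in a space and states
no bound for the norm. The bound that our proof produces depends on the norms
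of the data and of $\bu$, and also on the scale $\eta$ in Lemma~\ref{lm:rec},
below which $Y$ is small.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BEKP}
M.~Bul\'{\i}\v{c}ek, F.~Ettwein, P.~Kaplick\'y, and D.~Pra\v{z}\'ak,
\emph{On uniqueness and time regularity of flows of power-law like
non-Newtonian fluids}, Math. Methods Appl. Sci. \textbf{33} (2010), no.~16,
1995--2010.

\bibitem{BKP}
M.~Bul\'{\i}\v{c}ek, P.~Kaplick\'y, and D.~Pra\v{z}\'ak,
\emph{Time regularity of flows of non-Newtonian fluids with critical power-law
growth}, arXiv:1802.10053 (2018). Journal version: \emph{Uniqueness and
regularity of flows of non-Newtonian fluids with critical power-law growth},
Math. Models Methods Appl. Sci. \textbf{29} (2019). References in the text are
to the arXiv version.

\bibitem{DiB}
E.~DiBenedetto, \emph{Degenerate parabolic equations}, Springer, New York,
1993.

\bibitem{La}
O.~A. Ladyzhenskaya, \emph{The mathematical theory of viscous incompressible
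flow}, 2nd ed., Gordon and Breach, New York, 1969.

\bibitem{MNRR}
J.~M\'alek, J.~Ne\v{c}as, M.~Rokyta, and M.~R\r{u}\v{z}i\v{c}ka,
\emph{Weak and measure-valued solutions to evolutionary PDEs}, Chapman \&
Hall, London, 1996.

\bibitem{PP}
D.~Pra\v{z}\'ak and B.~Priyasad, \emph{The existence and dimension of the
attractor for a 3D flow of a non-Newtonian fluid subject to dynamic boundary
conditions}, arXiv:2301.08112 (2023).

\bibitem{PZ}
D.~Pra\v{z}\'ak and M.~Zelina, \emph{On the uniqueness of the solution and
finite-dimensional attractors for the 3D flow with dynamic slip boundary
condition}, preprint, Charles University, Prague.

\bibitem{Rou}
T.~Roub\'{\i}\v{c}ek, \emph{Nonlinear partial differential equations with
applications}, 2nd ed., Birkh\"auser, Basel, 2013.

\bibitem{Si}
J.~Simon, \emph{Sobolev, Besov and Nikolskii fractional spaces: imbeddings and
comparisons for vector valued spaces on an interval}, Ann. Mat. Pura Appl. (4)
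\textbf{157} (1990), 117--148.

\bibitem{SvW}
H.~Sohr and W.~von Wahl, \emph{On the singular set and the uniqueness of weak
solutions of the Navier--Stokes equations}, Manuscripta Math. \textbf{49}
(1984), 27--59.

\end{thebibliography}

\end{document}
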